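\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFbar}{\overline{\mathbb{F}}_2}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rb}{\bar\rho}
\newcommand{\hH}{\widehat{H}}
\newcommand{\isom}{\simeq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
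\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Odd Modular Degree at Odd Prime Power Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a modular Abelian variety of odd prime power level to have odd modular degree, or equivalently odd congruence number. We deduce that there are infinitely many modular Abelian varieties of odd modular degree. For every prime $p\equiv 3 \pmod 4$ there is one of level $p^k$ for all large odd $k$, and for all odd $k\geq 3$ if $\QQ(\sqrt{-p})$ has class number one. We also show that an optimal elliptic curve of prime conductor without rational $2$-torsion has odd modular degree if and only if it is supersingular at $2$, has negative discriminant, and has trivial $2$-Selmer group.
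\end{abstract}
\maketitle

A newform $f$ of weight two on $\Gamma_0(N)$ determines an optimal quotient $A$ of $J_0(N)$, and with it an isogeny $A^\vee\to A$. We say that $A$ has \emph{odd modular degree} if this isogeny has odd degree. For an elliptic curve, this means that $X_0(N)\to A$ has odd degree. Interest in the condition goes back to the conjecture of Watkins \cite{Wat} that the modular degree of a curve of rank $r$ is divisible by $2^r$.

Stein and Watkins \cite{SW} found the parity of the modular degree of the Neumann--Setzer curves. Calegari and Emerton \cite{CE} gave necessary conditions for an arbitrary elliptic curve to have odd modular degree. Yazdani \cite[Theorems 2.15 and 3.8]{Yaz} sharpened them and extended them to Abelian varieties. His conditions are very restrictive when $N$ has two prime factors, and much weaker when $N$ is an odd prime power. For a curve of prime conductor without $2$-torsion they are supersingular reduction at $2$, negative discriminant and even analytic rank. Kazalicki and Kohen \cite{KK} added that the rank is zero; see \cite{KS} for a recent refinement. Related work on congruences modulo $2$ is due to Kedlaya and Medvedovsky \cite{KM}, Taylor \cite{Tay} and Martin \cite{Mar}. As far as we know, this literature gives no sufficient condition for such curves, and does not show that infinitely many newforms have odd modular degree.

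In this paper we replace the necessary conditions by an equivalence at every odd prime power level, and draw two consequences.
\begin{itemize}
\item Theorem \ref{criterion} characterizes odd modular degree in any dimension. The conditions involve only the mod $2$ representations of $f$, the algebraic part of $L(f,1)$, and the coefficient ring of $f$.
\item Theorem \ref{tower} shows that for each prime $p\equiv3\pmod 4$ and each large odd $k$ there is a modular Abelian variety of level $p^k$ and odd modular degree. For $p=3,7,11,19,43,67,163$ there is one for every odd $k\geq3$. When $p\equiv 7\pmod 8$ it is the only one of its level (corollary \ref{infinite}).
\item Theorem \ref{prime} shows that an optimal elliptic curve of prime conductor without rational $2$-torsion has odd modular degree exactly when it is supersingular at $2$, has negative discriminant, and has trivial $2$-Selmer group. This completes the classification in odd prime power conductor (theorem \ref{list}).
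\end{itemize}

Several of the methods are borrowed. Using the fixed points of an involution to describe $2$-torsion is classical for Prym varieties \cite{Mum}. The non-vanishing modulo $2$ of Hecke $L$-values that we need follows Hida's approach \cite{Hida}. We combine it with Ratner's theorem, as Cornut and Vatsal do \cite{CV}, and with a monodromy argument in the style of Edixhoven \cite{Edi}. The non-vanishing theorems of this kind that we know, such as \cite{Hida, Fin, BHKO}, do not cover our case. Dummigan \cite{Dum} related $2$-Selmer groups to mod $2$ deformations, and our use of level raising is modelled on Khare \cite{Kha}.

Section \ref{prelim} describes the fixed points of the Fricke involution as a Hecke module and collects facts on Hecke characters. Section \ref{AV} proves the criterion and verifies it for forms with complex multiplication. Section \ref{EC} treats elliptic curves.

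\section{Preliminaries}\label{prelim}
Throughout, $p$ is an odd prime and $N=p^k>4$. Put $X=X_0(N)$, $J=J_0(N)$ and $H=H_1(X(\CC),\ZZ)$. Let $w$ be the Fricke involution and $\TT$ the full Hecke algebra, which includes $U_p$. We identify $H\otimes\ZZ_2$ with the Tate module of $J$. We write $G_L$ for the absolute Galois group of a field $L$, and $\ee(x)=e^{2\pi i x}$.

\subsection{Congruence Numbers}\label{cong}
Let $f=\sum a_nq^n$ be a newform of level $N$ with annihilator $I_f\subset\TT$. Put $\TT_f=\TT/I_f=\ZZ[a_1,a_2,\dots]$, $A=J/I_fJ$ and $H_A=H_1(A(\CC),\ZZ)$. A \emph{prime of $A$} will mean a maximal ideal $\mm$ of $\TT$ containing $2$ and $I_f$, and a subscript $\mm$ denotes completion. The congruence number of $A$ is odd if and only if
\begin{equation}\label{odd}
\TT_\mm=\TT_{f,\mm}\quad\text{for every prime $\mm$ of $A$.}
\end{equation}
Since $4\nmid N$, this is equivalent to $A$ having odd modular degree \cite{ARS}. We write $\rk$ for the rank over the Witt vectors of $\TT/\mm$. Both rings in \eqref{odd} are torsion free, so they are equal if their ranks are.

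Let $\rb_\mm$ be the semisimple representation of $G_\QQ$ attached to $\mm$. Its determinant is trivial, and its conductor divides the level of any newform giving rise to it \cite{Car89}. We call $\mm$ \emph{irreducible} if $\rb_\mm$ is absolutely irreducible, and \emph{reducible} otherwise. The following holds at any odd level.

\begin{thm}[{\cite[Proposition 2.4]{Buz}}]\label{multone}
If $\mm$ is irreducible of residue characteristic $2$ and $\rb_\mm$ is nontrivial on $G_{\QQ_2}$, then $H_\mm$ is free of rank two over $\TT_\mm$.
\end{thm}
(Buzzard proves multiplicity one for $J_1$. It passes to $J_0$ because the Galois action on the kernel of $J_0\to J_1$ is Abelian.)

Let $e\in H\otimes\QQ$ be the class of the path $\{0,\infty\}$ and $e_A$ its image in $H_A\otimes\QQ$. Then $we=-e$ and $\int_e2\pi i f\,d\tau=-L(f,1)$. Suppose that $\mm$ is irreducible. The trace of $\rb_\mm$ does not vanish on $G_{\QQ(\mu_N)}$: otherwise this normal subgroup would act through a $2$-group, hence trivially, and $\rb_\mm$ would be Abelian. So there is a prime $\ell\equiv1\pmod N$ such that
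\[ t_\mm=T_\ell-\ell-1\notin\mm. \]
This operator kills all divisors supported on the cusps, so $t_\mm e\in H$. Hence $e$ defines an element of $H_\mm$. We say that \emph{the $L$-value is a unit at $\mm$} if $e_A\notin\mm H_{A,\mm}$.

\subsection{Fixed Points}
For a $\ZZ[w]$-module $Q$ put $\hH^0(Q)=\ker(1-w)/(1+w)Q$ and $\hH^1(Q)=\ker(1+w)/(1-w)Q$. Let $\Sigma\subset X(\QQbar)$ be the set of fixed points of $w$. It contains $x_0=i/\sqrt N$. Put
\[ M=\FF_2[\Sigma]=\hH^0(\Div X_{\QQbar}). \]
Let $M^0\subset M$ be the elements of degree zero, and let $\mathbf{s}$ be the sum of all the points of $\Sigma$. The polynomial ring $\mathbb{S}=\ZZ[T_\ell:\ell\neq p]$ acts on divisors and commutes with $w$, so it acts on $M$.

\begin{prop}\label{smith}
We have $\hH^1(J(\QQbar))=0$, and the divisor class map gives an isomorphism $M^0/\FF_2\mathbf{s}\isom\hH^0(J(\QQbar))$ of $\mathbb{S}[G_\QQ]$-modules.
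\end{prop}
\begin{proof}
Since $\Sigma$ is not empty, $\hH^0(\Div^0)=M^0$ and $\hH^1(\Div^0)=0$. Both groups $\hH^i(\QQbar(X)^\times)$ vanish, by Hilbert's theorem 90 and Tsen's theorem. So the group $P=\QQbar(X)^\times/\QQbar^\times$ of principal divisors has $\hH^1(P)=0$, and $\hH^0(P)$ has order two, generated by the divisor of a function $y$ with $wy=-y$. Such a function has odd order at each fixed point, so its divisor maps to $\mathbf{s}\neq0$. Now take the cohomology of $0\to P\to\Div^0\to J(\QQbar)\to0$.
\end{proof}

These groups do not change if $J(\QQbar)$ is replaced by $J[2^\infty]$ or $J(\CC)$, because the quotients involved are uniquely $2$-divisible.

\subsection{Hecke Action}\label{hecke}
Let $F=\QQ(\sqrt{-N})$ and $G=\Pic\ZZ[\sqrt{-N}]$, and let $h_2$ be the largest power of $2$ dividing $|G|$. If $N\equiv3\pmod4$, let $G'=\Pic\ZZ[(1+\sqrt{-N})/2]$ and let $\pi:G\to G'$ be the projection. In this case $h_2=1$ by genus theory, and $\ker\pi$ has order $3$ or $1$ according as $N\equiv3$ or $7\pmod8$.

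It is classical that the points of $\Sigma$ are the pairs $(E,\ker\alpha)$, where $\alpha\in\End E$ has cyclic kernel and $\alpha^2=-N$. Thus $\Sigma=G$ if $N\equiv1\pmod 4$, and $\Sigma=G\sqcup G'$ if $N\equiv3\pmod4$. The point $x_0$ is the identity of $G$. The group $G$ acts on $\Sigma$, and $G_F$ acts through the Artin map to $G$.

\begin{prop}\label{action}
The Hecke operators act on $M$ as follows, where $\fl$ denotes a prime above $\ell$.
\begin{enumerate}
\item For odd $\ell\neq p$, $T_\ell=[\fl]+[\fl]^{-1}$ if $\ell$ splits in $F$, and $T_\ell=0$ otherwise.
\item If $N\equiv1\pmod4$, then $T_2=[\fl]$, and $[\fl]^2=1$.
\item If $N\equiv 3\pmod4$, then $T_2x=\pi(x)$ for $x\in G$. For $y\in G'$ we have $T_2y=\sum_{\pi(x)=y}x$, plus $([\fl]+[\fl]^{-1})y$ if $N\equiv7\pmod8$.
\end{enumerate}
\end{prop}
\begin{proof}
For $x=(E,\ker\alpha)$ we have $T_\ell x=\sum_Cx_C$, where $x_C$ is the quotient of $x$ by a subgroup $C$ of order $\ell$. The map $C\mapsto\alpha C$ is an involution, and $w(x_C)=x_{\alpha C}$. So only the $\alpha$-stable $C$ contribute modulo $(1+w)\Div$. Listing these gives the formulas.
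\end{proof}

For $\chi:G\to\FFbar^\times$, let $M_\chi$ be the generalized $\chi$-eigenspace of $M\otimes\FFbar$. For odd $\ell\ne p$, the only eigenvalue of $T_\ell$ on $M_\chi$ is the trace of Frobenius in $\Ind_F^\QQ\chi$. These traces determine the set $\{\chi,\chi^{-1}\}$. The representation $\Ind\chi$ is irreducible when $\chi\neq1$, since $\chi$ has odd order. Proposition \ref{action} gives the following table.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Case & $\dim M_\chi$ & Eigenvalues of $T_2$\\ \hline\hline
$N\equiv1\pmod4$ & $h_2$ & $1$\\ \hline
$N\equiv3\pmod8$, $\chi(\ker\pi)\neq1$ & $1$ & $0$\\ \hline
$N\equiv3\pmod8$, $\chi(\ker\pi)=1$ & $2$ & $1$\\ \hline
$N\equiv7\pmod8$ & $2$ & $\chi(\fl),\ \chi(\fl)^{-1}$\\ \hline
\end{tabular}
\end{center}

Both $M/M^0$ and $\FF_2\mathbf{s}$ belong to $\chi=1$.

\subsection{Hecke Characters}\label{characters}
In this subsection $p\equiv3\pmod4$. Put $\varpi=\sqrt{-p}$, $K=\QQ(\varpi)$, $K_p=K\otimes\QQ_p$ and $\OO_p=\ZZ_p[\varpi]$. The class number $h$ of $K$ is odd and less than $p$. Fix a place $\lambda$ of $\QQbar\subset\CC$ above $2$, with valuation ring $\OO_\lambda$.

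We consider Hecke characters of $K$ with $\psi(\alpha\OO_K)=\nu(\alpha)\alpha$, where $\nu$ is a character of $\OO_p^\times$ that restricts to the Legendre symbol on $\ZZ_p^\times$. They satisfy $\psi(\bar\fa)=\overline{\psi(\fa)}$. If $\psi$ has conductor $\mathfrak f$, then $f_\psi=\sum\psi(\fa)q^{\mathrm N\fa}$ is a newform on $\Gamma_0(p\,\mathrm N\mathfrak f)$. Let $\Psi_j$ be the set of those of conductor $p^j\OO_K$, which give level $p^{2j+1}$. We call $\psi$ \emph{basic} if its conductor is $\varpi\OO_K$ when $p>3$, or $3\OO_K$ when $p=3$. There are $h$ basic characters, and they differ by characters of the class group.

Consider pairs $(\fb,u)$, with $\fb$ a fractional ideal prime to $p$ and $u\in\OO_p^\times$, and set $\psi(\fb,u)=\psi(\fb)\nu(u)$. Let $\GG$ be the quotient of the group of pairs by the $(\alpha^{-1}\OO_K,\alpha a)$, where $\alpha\in K^\times$ is prime to $p$ and $a\in\ZZ_p^\times$. The image of $\OO_p^\times$ in $\GG$ is $\Gamma=\OO_p^\times/\OO_K^\times\ZZ_p^\times\isom\ZZ_p$. Since $p\nmid h$, we have $\GG=\Gamma\times\mathcal C$ with $\mathcal C$ isomorphic to the class group. Let $\Gamma_j\subset\Gamma$ be the image of $(\ZZ_p+p^j\OO_p)^\times$, so that $\GG/\Gamma_j=\Pic(\ZZ+p^j\OO_K)$. The elements of $\Psi_j$ are the products
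\[ \psi=\psi_0\kappa, \]
where $\psi_0$ is basic and $\kappa$ is a character of $\Gamma=\GG/\mathcal C$ with kernel $\Gamma_j$. We fix representatives $(\fb_\delta,u_\delta)$ of the elements $\delta\in\mathcal C$, with $\fb_\delta$ prime to $2p$.

\begin{lemma}\label{irrational}
If $(\fb,1)$ has finite order in $\GG$, then $\fb$ is generated by a rational number. If $\delta\neq\delta'$, then $u_\delta/u_{\delta'}\notin K^\times\QQ_p^\times$.
\end{lemma}
\begin{proof}
In the first statement, a power of $\fb$ has a generator in $K\cap\QQ_p=\QQ$. So $\fb=\bar\fb$, and $\fb$ is prime to the only ramified prime. If the second statement failed, then $\delta/\delta'$ would have a representative $(\fb,1)$, and would be trivial by the first.
\end{proof}

\begin{lemma}\label{orbits}
The basic characters are conjugate under $G_K$. Let $j\geq1$, and $j\geq2$ if $p=3$. Then the $f_\psi$ with $\psi\in\Psi_j$ form two Galois orbits. Each has $hp^{j-1}(p-1)/2$ elements if $p>3$, and $3^{j-2}$ elements if $p=3$.
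\end{lemma}
\begin{proof}
The ratios $\psi_0^\sigma/\psi_0$ with $\sigma\in G_{K(\mu_\infty)}$ form a group of class characters. If it were a proper subgroup, some ideal $\fb$ whose class has prime order $n$ would have $\psi_0(\fb)\in K(\mu_\infty)$. But $\psi_0(\fb)^n\in K$ generates $\fb^n$, so it is not an $n$-th power in $K$. As $\mu_n\not\subset K$, the extension $K(\psi_0(\fb))/K$ is not Galois, a contradiction. The rest follows because $G_K$ acts on $\mu_{p^\infty}$ through the squares of $\ZZ_p^\times$, the form $f_\psi$ determines $\psi$, and its coefficients are totally real.
\end{proof}

\section{Modular Abelian Varieties of Odd Prime Power Level}\label{AV}
We first prove the criterion for an arbitrary newform. The remaining subsections check it for the forms $f_\psi$.

\subsection{The Criterion}
For an irreducible $\mm$ put
\[
d(\mm)=\begin{cases}
h_2 & \text{if } N\equiv1\pmod4,\\
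2 & \text{if } N\equiv3\pmod8\text{ and }T_2\notin\mm,\\
1 & \text{otherwise.}
\end{cases}
\]

\begin{thm}\label{criterion}
Let $f$ be a newform of odd prime power level $N$. Then $A$ has odd modular degree if and only if each prime $\mm$ of $A$ satisfies one of the following.
\begin{enumerate}
\item $\mm$ is reducible, $N$ is prime or $49$, and $\rk\TT_{f,\mm}=h_2/2-1$.
\item $\mm$ is irreducible, and
\begin{enumerate}
\item $\rb_\mm$ has conductor $N$ and is nontrivial on $G_{\QQ_2}$,
\item the $L$-value is a unit at $\mm$,
\item $\rk\TT_{f,\mm}=d(\mm)$.
\end{enumerate}
\end{enumerate}
Moreover, conditions (a) and (b) imply that $\rb_\mm$ is induced from a character of $G$ and that $\rk\TT_\mm=d(\mm)$. In particular they imply (c) when $d(\mm)=1$.
\end{thm}

Let $\nn$ be the preimage of $\mm$ in $\mathbb S$. We call $\mm$ \emph{new} if no newform of level a proper divisor of $N$ belongs to $\nn$. Then $U_p$ acts on $H_\nn$ as $0$ or $-w$, so $H_\nn=H_\mm$.

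\begin{lemma}\label{pure}
Let $\mm$ be new, and suppose that $w=-1$ on $H_\mm$. Then the eigenvalues of $\nn$ occur in some $M_\chi$.
\begin{enumerate}
\item If $\mm$ is reducible, then $\chi=1$, $N\equiv1\pmod4$ and $\rk\TT_\mm=h_2/2-1$.
\item If $\mm$ is irreducible, then $\rb_\mm\isom\Ind\chi$ is nontrivial on $G_{\QQ_2}$, we have $\rk\TT_\mm=d(\mm)$, and $e\notin\mm H_\mm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $U_p$ is $0$ or $1$ in $\TT_\mm$, so $\mathbb S\otimes\ZZ_2$ maps onto $\TT_\mm$. Since $w=-1$, proposition \ref{smith} gives
\[ J[2]_\mm\isom(M^0/\FF_2\mathbf{s})_\nn. \]
Each generalized eigenspace of the left side over $\FFbar$ has dimension $2\rk\TT_\mm$. The table in section \ref{hecke} now gives (1). In case (2) the right side is $M_\nn$. The table gives $\rk\TT_\mm=d(\mm)$ unless $N\equiv7\pmod8$ and $\chi(\fl)=1$. This is also the only case in which $\Ind\chi$ is trivial on $G_{\QQ_2}$.

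Suppose that we are in this case. Then $G_{\QQ_2}$ acts trivially on $J[2]_\mm$, since $|G|$ is odd. So Frobenius acts trivially on $J(\FFbar)[2]_\mm$. Verschiebung kills this group, so $T_2=1$ on it by the Eichler--Shimura relation. As $T_2\notin\mm$, the Cartier--Serre map
\[ J(\FFbar)[2]_\mm\otimes\FFbar\to H^0(X_{\FFbar},\Omega^1)_\mm \]
is an isomorphism (see \cite[II.14]{Maz}). By the $q$-expansion principle, $\TT_\mm/2\TT_\mm$ acts faithfully on the target. Hence $T_2-1\in2\TT_\mm$, and $T_2=1$ on $M_\chi$. This contradicts proposition \ref{action}(3).

It remains to consider $e$. The sequence $0\to H\to H\otimes\RR\to J(\CC)\to0$ gives $\hH^0(J(\CC))\isom\hH^1(H)$, and hence $M_\nn\isom H_\mm/2H_\mm$. The divisor $t_\mm x_0=t_\mm(x_0-\infty)$ is represented by $v=t_\mm\{\infty,x_0\}\in H\otimes\RR$, and
\[ (1-w)v=t_\mm(\{\infty,x_0\}-\{0,x_0\})=-t_\mm e. \]
So $x_0$ corresponds to $e$. By proposition \ref{action}, $x_0$ generates $M$ over the commutative ring $\mathbb S[G]$. If $e$ were in $\mm H_\mm$, we would get $M_\nn=\nn M_\nn$, and so $M_\nn=0$.
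\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
\emph{Sufficiency.} Suppose that $\mm$ is irreducible and satisfies (a) and (b). By (a), $\mm$ is new and $H_\mm$ is free over $\TT_\mm$. By (b), $e\notin\mm H_\mm$, so the annihilator of $e$ in $\TT_\mm$ is zero. Now $\TT_\mm\otimes\QQ$ is a product of fields. The involution $w$ acts by a sign on each corresponding summand of $H_\mm\otimes\QQ$, and $e$ has a nonzero component in each. Since $we=-e$, all the signs are $-1$. Lemma \ref{pure} gives the last assertions of the theorem, and then (c) gives $\TT_\mm=\TT_{f,\mm}$.

Suppose that $\mm$ satisfies (1). If $N=49$ then $A=J$. If $N$ is prime, the characters in $\rb_\mm$ have odd order and are unramified outside $2$, so they are trivial and $\mm$ is Eisenstein. Then $w=-1$ on $H_\mm$ by \cite[II.14.1, II.17.10]{Maz}. Lemma \ref{pure} gives $\rk\TT_\mm=h_2/2-1$, a formula due to Calegari and Emerton \cite{CE05}. So again $\TT_\mm=\TT_{f,\mm}$.

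\emph{Necessity.} Assume \eqref{odd} and let $\mm$ be a prime of $A$. If a newform $g$ of level $p^i$, with $1\leq i<k$, belonged to $\nn$, then $g(\tau)-a_p(g)g(p\tau)$ would be an oldform of level $N$ killed by $U_p$. It would belong to $\mm$, against \eqref{odd}. So $\mm$ is new. The involution $w$ acts on $H_\mm=H_{A,\mm}$ by a sign, and the sign is $-1$ because $\hH^1(J[2^\infty])=0$. Thus lemma \ref{pure} applies.

Let $\mm$ be irreducible. Only the conductor of $\Ind\chi$ remains to be found. For $k=1$ it is $p$, as $p$ ramifies in $F$. Let $k\geq2$, and suppose that $\chi$ factors through $\Pic\ZZ[\sqrt{-N}/p]$. This group is then nontrivial, so $N/p^2>4$. The table and proposition \ref{smith}, applied at level $N/p^2$, show that $\nn$ occurs at that level, a contradiction. So the conductor of $\chi$ has $p$-part $p^{\lfloor k/2\rfloor}\OO_F$, and $\Ind\chi$ has conductor $p^k$.

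Let $\mm$ be reducible and $k\geq2$. We must show that $N=49$. Since $\chi=1$, a $2$-adic representation of $f$ has pro-$2$ image. It is therefore tame at $p$, so $k=2$. Then $F=\QQ(i)$ and $|G|=\frac12\bigl(p-(\frac{-1}{p})\bigr)$. If $p\equiv\pm3\pmod8$, then $h_2/2-1=0$, which is absurd. If $p\equiv1\pmod8$, then $\nn$ occurs at level $p$ by \cite[II.9.7]{Maz}, so $\mm$ is not new.

Hence $p\equiv7\pmod8$. Since $2$ splits in $K$, the basic characters reduce modulo $\lambda$ to the $h$ characters of the class group of $K$. The one with trivial reduction gives a newform of level $p^2$ belonging to $\nn$. By lemma \ref{orbits}, $f$ is conjugate to $f_{\psi_0}$ for every basic $\psi_0$. If $h>1$, some prime of $A$ has an irreducible representation induced from $K$, and by lemma \ref{pure} it is also induced from $\QQ(i)$. This is impossible, as its image is dihedral of twice odd order. So $h=1$. Then $2$ is a norm from $\OO_K$, which forces $p=7$.
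\end{proof}

\begin{cor}\label{nonzero}
If $A$ has odd prime power level and odd modular degree, then $L(f,1)\neq0$.
\end{cor}
\begin{proof}
We have $w=-1$ on $A$, so $\{\infty,x_0\}$ maps to $-e_A/2$ in $H_A\otimes\RR$. If $L(f,1)=0$ then $e_A=0$, and $x_0-\infty$ maps to zero in $A$. Applying $G_F$ and $T_2$, we see that the same holds for every point of $\Sigma$. But $A[2^\infty]$ is a direct factor of $J[2^\infty]$, so $M^0$ maps onto $\hH^0(A(\QQbar))=A[2]$ by proposition \ref{smith}.
\end{proof}

\subsection{Complex Multiplication}
For the rest of this section $p\equiv3\pmod4$ and $N=p^{2j+1}$ with $j\geq1$, so that $F=K$.

\begin{thm}\label{tower}
There is a $j_0$, depending on $p$, such that for every $j\geq j_0$ exactly one of the two Galois orbits of newforms $f_\psi$ with $\psi\in\Psi_j$ has odd modular degree. One can take $j_0=2$ for $p=3$, and $j_0=1$ for $p=7,11,19,43,67,163$.
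\end{thm}

Let $\mm_\psi$ be the kernel of the map $\TT\to\FFbar$ given by $f_\psi$ modulo $\lambda$. As $\psi$ runs through an orbit, $\mm_\psi$ runs through the primes of the corresponding variety $A$. We begin with conditions (a) and (c).

The representation $\rb_{\mm_\psi}$ is induced from the reduction of $\psi$. On inertia at $\varpi$ this character has odd order and conductor $p^j\OO_K$, and conjugation inverts it. So $\mm_\psi$ is irreducible, of conductor $N$. If $2$ is inert in $K$, then $\rb_{\mm_\psi}$ is nontrivial on $G_{\QQ_2}$, and $a_2=0$. If $2$ splits, let $\bar\fl$ be the prime above $2$ that is not below $\lambda$. It is enough to know that $\psi(\bar\fl)=\psi_0(\bar\fl)\kappa(\bar\fl,1)\not\equiv1\pmod\lambda$. This holds for large $j$, since by lemma \ref{irrational} the order of $\kappa(\bar\fl,1)$ is a power of $p$ tending to infinity. For $p=7$ it holds for all $j\geq1$, since $\psi_0(\bar\fl)\equiv1$ and $(1\pm\varpi)/2$ generates $\Gamma$.

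In all cases $d(\mm_\psi)=1$. So only condition (b) remains.

\subsection{Eisenstein Series of Weight One}\label{eisenstein}
Choose $\Omega\in\CC^\times$ such that $\CC/\Omega\OO_K$ has a smooth model over $\OO_\lambda$ on which $dz$ generates the invariant differentials. The same is then true of $\CC/\Omega L$ for each lattice $L\subset K$ with $L\otimes\ZZ_2=\OO_K\otimes\ZZ_2$, as these curves are linked by isogenies of odd degree. We view a modular form $g$ of weight one and odd level as a function of lattices with level structure, whose $q$-expansions are those of $g(\ZZ\tau+\ZZ)/2\pi i$. Suppose that these are $\lambda$-integral at one cusp of each component. Then $g$ is defined over $\OO_\lambda$ by the $q$-expansion principle \cite{Katz}, and $g(L)/\Omega\in\OO_\lambda$. The residue $\bar g(L)\in\FFbar$ depends only on the reduction of $\CC/\Omega L$ with its level structure and differential.

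For a periodic function $\varphi$ on a lattice $L$, let $Z(L,\varphi)$ be the value at $s=0$ of the analytic continuation of $\sum_{z\neq0}\varphi(z)z^{-1}|z|^{-2s}$.

\begin{lemma}\label{periods}
Let $\psi\in\Psi_j$. Then $L(f_\psi,1)/\Omega\in\OO_\lambda$. If this number is a unit, then the $L$-value is a unit at $\mm_\psi$.
\end{lemma}
\begin{proof}
Let $x\in\QQ$ have denominator $d$ prime to $2p$. Sorting ideals by class gives
\begin{equation}\label{symbol}
-2\pi i\int_x^{i\infty}f_\psi\,d\tau=\frac1{|\OO_K^\times|}\sum_\delta\psi(\fb_\delta)^{-1}Z(\fb_\delta^{-1},\varphi_\delta),
\end{equation}
where $\varphi_\delta(z)=\nu(z)^{-1}\ee(x\mathrm N(z\fb_\delta))$ if $z$ is prime to $p$, and $\varphi_\delta(z)=0$ otherwise. This function is odd and has period $n=p^jd$.

If $\varphi$ is the characteristic function of a nonzero class modulo $nL$, then $Z(L,\varphi)$ is Hecke's Eisenstein series of weight one and level $n$. Its nonconstant coefficients lie in $\ZZ[\mu_n,1/n]$. Its constant terms have the form $\pm\frac1n(\frac an-\frac12)$ or $\pm\frac1{2n}\frac{1+\zeta}{1-\zeta}$ with $1\ne\zeta\in\mu_n$, so they lie in $\frac12+\OO_\lambda$. The difference of two such series is therefore integral. Hence $\frac12Z(\fb_\delta^{-1},\varphi_\delta)\in\Omega\OO_\lambda$, provided that $\varphi_\delta$ has sum zero on some set of representatives of its support modulo $n$ and $\pm1$. Take the $z$ that are nonzero squares modulo $\varpi$. Their sum vanishes by the Chinese remainder theorem, because $\nu$ is nontrivial on $1+\varpi\OO_p$.

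So \eqref{symbol} lies in $\Omega\OO_\lambda$, and $x=0$ gives the first claim. The paths $\{0,x\}$ include every element of $H$. Indeed, such an element is $\{0,\gamma0\}$ with $\gamma\in\Gamma_0(N)$, and multiplying $\gamma$ on the right by a translation makes its lower right entry odd. Thus $\frac{2\pi i}\Omega\int f_\psi\,d\tau$ defines a $\TT$-linear map $H_A/\mm_\psi H_A\to\FFbar$. It sends $t_{\mm_\psi} e_A$ to a nonzero multiple of the residue of $L(f_\psi,1)/\Omega$.
\end{proof}

A \emph{framed lattice} $x=(L,v_1,v_2)$ is a lattice $L\subset\CC$ with a basis of $L\otimes\ZZ_p$. An element $y\in\GL_2(\QQ_p)$ acts on the right. It replaces the basis by $(v_1,v_2)y$, and $L$ by the lattice in $L[1/p]$ that this basis spans at $p$. Put $n(s)=\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$. Define
\[ \EE(x)=\tfrac12Z\bigl(L,\ av_1+bv_2\mapsto(\tfrac ap)\bigr). \]
At $(\ZZ\tau+\ZZ,\tau,a)$, for any $a\in\ZZ_p^\times$, the coefficient of $q^m$ in $\EE$ is $-\sum_{d|m}(\frac dp)$ for $m\geq1$.

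Let $x_j(\fb,u)$ be the lattice in $\fb^{-1}[1/p]$ framed by $(u,up^j\varpi)$. Put $x=0$ in \eqref{symbol}, and sort the $z$ by their class modulo $(\ZZ_p+p^j\OO_p)^\times$. This gives
\begin{equation}\label{Lvalue}
L(f_\psi,1)=\sum_{(\fb,u)\in\GG/\Gamma_j}\psi(\fb,u)^{-1}\EE(x_j(\fb,u)).
\end{equation}

Let $D$ be the subgroup of the decomposition group at $\lambda$ that fixes $K$ and the values of the basic characters. Its image in $\operatorname{Aut}\mu_{p^\infty}=\ZZ_p^\times$ is open. Fix $r\geq1$ such that this image contains $1+p^r\ZZ_p$. For the seven primes with $h=1$ we take $r=1$, which is possible because $2^{p-1}\not\equiv1\pmod{p^2}$. From now on $j\geq2r-1$, and $j\geq 2$ if $p=3$.

The elements $u(t)=1+tp^{j-r}\varpi$ give an isomorphism $\ZZ/p^r\isom\Gamma_{j-r}/\Gamma_j$. So $\nu(u(t))=\ee(ct/p^r)$ for some $c\in(\ZZ/p^r)^\times$. The class of $c$ modulo squares distinguishes the two orbits in lemma \ref{orbits}. For $1+sp^j\varpi\in\OO_p^\times$ we have
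\begin{equation}\label{shift}
x_j\bigl(\fb,u(1+sp^j\varpi)\bigr)=x_j(\fb,u)\,n(s)\begin{pmatrix}1&-sp^{2j+1}\\0&1+s^2p^{2j+1}\end{pmatrix}.
\end{equation}
When $s=t/p^r$, the last matrix is trivial modulo $p$ and does not affect $\EE$. Hence the terms of \eqref{Lvalue} in the coset $(\fb,u)\Gamma_{j-r}$ add up to $p^r\psi(\fb,u)^{-1}g_c(x_j(\fb,u))$, where
\[ g_c(x)=p^{-r}\sum_{t\bmod p^r}\ee(-ct/p^r)\,\EE\bigl(x\,n(t/p^r)\bigr). \]
This is a form of weight one for the group $\KK=1+p^{2r+1}M_2(\ZZ_p)$, and
\begin{equation}\label{eigen}
g_c\bigl(x\,n(p^{-r})\bigr)=\ee(c/p^r)\,g_c(x).
\end{equation}

\begin{lemma}\label{unit}
The form $g_c$ is $\lambda$-integral. Consider a component of the modular curve of level $\KK$ that contains a point $x_j(\fb,u)$. If $-2c$ is not a square modulo $p$, then $g_c=0$ on it. If $-2c$ is a square, then $\bar g_c$ has no zero on its reduction outside the cusps.
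\end{lemma}
\begin{proof}
The components are indexed by the determinant $a$ of the frame with respect to an oriented basis of $L$, taken modulo $p^{2r+1}$. For $x_j(\fb,u)$ we find $a=-2\,\mathrm N(u)\,\mathrm N\fb$, which is $-2$ times a square. At $(\ZZ\tau+\ZZ,\tau,a)$ the expansion of $g_c$ is
\[ -\sum_{am\equiv c\ (p^r)}\ \sum_{d|m}\Bigl(\frac dp\Bigr)q^m. \]
The inner sum vanishes if $(\frac mp)=-1$, and it is odd exactly when $m$ is a square. This proves the first two claims.

Now put $P=p^r$, and suppose that $c/a\equiv b^2\pmod P$ with $0<b<P/2$. For $0<l<P$ let
\[ s_l=q^{(l^2-lP)/2+P^2/12}\prod_{m>0,\ m\equiv\pm l\ (P)}(1-q^{Pm}). \]
Jacobi's triple product identity gives, modulo $2$,
\[
g_c\equiv\sum_{m\in\ZZ}q^{(Pm+b)^2}
=q^{b^2}\prod_{m>0}(1-q^{2P^2m})\prod_{\substack{m>0\text{ odd}\\ m\equiv\pm2b\ (P)}}(1+q^{Pm})
\equiv\eta(P^2\tau)^2\,\frac{s_{2b}}{s_b^2}.
\]
Up to a root of unity, $s_l$ is a Siegel function of level $P$ evaluated at $P^2\tau$. So $s_l^{12P}$ is a modular unit over $\ZZ[1/p]$ of $p$-power level \cite[Chapter 2]{KL}. Hence $\bar g_c^{\,12P}$ has the same weight and $q$-expansion as a form with no zeros in characteristic $2$ outside the cusps.
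\end{proof}

If $-2c$ is not a square, then $L(f_\psi,1)=0$ by \eqref{Lvalue}. By corollary \ref{nonzero} this orbit has even modular degree.

Assume from now on that $-2c$ is a square, and suppose that the $L$-value is not a unit at $\mm_\psi$. For $\sigma\in D$ we have $\mm_{\psi^\sigma}=\mm_\psi$. By the choice of $r$, the $\psi^\sigma$ include $\psi\kappa'$ for every character $\kappa'$ of $\Gamma/\Gamma_{j-r}$. By lemma \ref{periods}, all the numbers $L(f_{\psi\kappa'},1)/\Omega$ vanish modulo $\lambda$. The group $\Gamma/\Gamma_{j-r}$ has odd order, so \eqref{Lvalue} and the orthogonality of characters give
\begin{equation}\label{relation}
\sum_{\delta\in\mathcal C}b_\delta\,\bar g_c\bigl(x_j(\fb_\delta,u_\delta u)\bigr)=0\qquad\text{for all }u\in\OO_p^\times.
\end{equation}
Here $b_\delta\in\FFbar^\times$ is the residue of $\psi_0(\fb_\delta,u_\delta)^{-1}$.

If $h=1$, this contradicts lemma \ref{unit}. So theorem \ref{tower} holds for those seven primes, with the stated $j_0$. In general there are finitely many choices of $c$ and $\psi_0$. It remains to show that, for each choice, \eqref{relation} holds for only finitely many $j$. In the next two subsections we assume the contrary.

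\subsection{The Case $p\equiv3\pmod 8$}
Let $S\isom\SL_2(\QQ_p)$ be the special linear group of the $\QQ_p$-vector space $K_p$. Define $U(s)\in S$ by $1\mapsto1$ and $\varpi\mapsto\varpi+s$. We use the following case of Ratner's theorem (see \cite[\S2]{CV} and \cite{Shah}).

\begin{thm}\label{ratner}
Let $\Lambda_1,\dots,\Lambda_h$ be cocompact lattices in $S$, none of which is commensurable with a conjugate of another by some $U(s)$. Let $C\subset\QQ_p$ be nonempty, compact and open. Then the diagonal image of $U(p^{-i}C)$ becomes equidistributed in $\prod_l\Lambda_l\backslash S$ as $i\to\infty$.
\end{thm}

Since $2$ is inert in $K$, the reduction $\bar E_\delta$ of $\CC/\Omega\fb_\delta^{-1}$ is supersingular. These curves share the rational Tate module $K_p$ and the endomorphism algebra $B$. The latter is a definite quaternion algebra with $K\subset B\subset\End_{\QQ_p}(K_p)$. Let $\Lambda_\delta$ be the group of elements of norm one in $\End(\bar E_\delta)[1/p]$ that fix $dz$. It has finite index in the group of all elements of norm one. So the $\Lambda_\delta$ are commensurable cocompact lattices in $S$, and their commensurator in $\GL(K_p)$ is $\QQ_p^\times B^\times$.

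For a basis $v$ of $K_p$, let $\Phi_\delta(v)$ be the value of $\bar g_c$ at the lattice in $\fb_\delta^{-1}[1/p]$ framed by $v$. This function is invariant under $\Lambda_\delta$ on the left, under $\KK$ on the right, and under scaling by $p$.

We claim that $u_0\in\OO_p^\times$ can be chosen so that the lattices $\Lambda'_\delta=(u_\delta u_0)^{-1}\Lambda_\delta(u_\delta u_0)$ satisfy the hypothesis of theorem \ref{ratner}. A failure means that
\[ u_0U(s)u_0^{-1}\in\QQ_p^\times\,u_\delta^{-1}\beta u_{\delta'} \]
for some $s$, some $\beta\in B^\times$ and some $\delta\neq\delta'$. If $s=0$, then $\beta\in B\cap K_p=K$, against lemma \ref{irrational}. If $s\neq0$, then $\QQ_pu_0$ is the only eigenline of $u_\delta^{-1}\beta u_{\delta'}$. So only countably many lines are excluded, and the claim follows.

Suppose that \eqref{relation} holds for infinitely many $j=2i+i_0$, with $i_0\in\{0,1\}$ fixed. Put $v^0=(\varpi,-p^{i_0})$ and $C=1+p^{2r+1}\ZZ_p$. For $t\in C$ and $u=1+tp^i\varpi$ one checks that
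\[ p^{-i}(u,up^j\varpi)=U(p^{-i}/t)\,v^0\begin{pmatrix}t&p^{i+i_0}\\0&t^{-1}+tp^{2i+1}\end{pmatrix}. \]
The matrix lies in $\KK$ for large $i$. Hence the locally constant function
\[ (y_\delta)\longmapsto\sum_\delta b_\delta\Phi_\delta(u_\delta u_0y_\delta v^0) \]
on $\prod\Lambda'_\delta\backslash S$ vanishes on $U(p^{-i}C)$ for infinitely many $i$. By theorem \ref{ratner} it is zero. So each $\Phi_\delta$ is constant on the set of bases with the same determinant as $u_\delta u_0v^0$. This set contains $p^{-i}u_\delta u_0(1,p^j\varpi)$, so the constant is nonzero by lemma \ref{unit}. The set is also stable under $n(p^{-r})$. This contradicts \eqref{eigen}, since $\ee(c/p^r)\not\equiv1\pmod\lambda$.

\subsection{The Case $p\equiv7\pmod 8$}
Now the reductions are ordinary. The Hasse invariant takes the same nonzero value on all of them, because they are linked by \'etale isogenies preserving $dz$. So \eqref{relation} also holds for the modular function $\phi$ obtained by dividing $\bar g_c$ by the Hasse invariant.

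Take a nonprincipal ultrafilter on the infinite set of $j$ for which \eqref{relation} holds. Let $\mathbf F$ be the corresponding ultrapower of $\FFbar$, which is an algebraically closed field. The reductions of the points $x_j(\fb_\delta,u_\delta)$ define compatible $\mathbf F$-points on the modular curves of all levels $p^n$. They therefore define a pair $x_\delta$, consisting of an elliptic curve $E_\delta/\mathbf F$ and a basis of its $p$-adic Tate module. For fixed $s\in\QQ_p$ and large $j$, the last matrix in \eqref{shift} lies in $\KK$. Hence
\begin{equation}\label{generic}
\sum_\delta b_\delta\,\phi(x_\delta n(s))=0\qquad\text{for all }s\in\QQ_p.
\end{equation}

\begin{lemma}
The curves $E_\delta$ have transcendental $j$-invariants and are pairwise non-isogenous.
\end{lemma}
\begin{proof}
By Deuring's theory, the homomorphisms between the reductions of $\CC/\Omega L$ and $\CC/\Omega L'$ are the $\alpha\in K$ with $\alpha L\subset L'$. In particular the reduction of $x_j(\fb_\delta,u_\delta)$ has endomorphism ring $\ZZ+p^j\OO_K$. So these curves are distinct for distinct $j$, which gives the first claim.

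An isogeny $E_\delta\to E_{\delta'}$ gives isogenies $\alpha_j$ of one fixed degree for infinitely many $j$. They lie in $\fb_\delta\fb_{\delta'}^{-1}$ and have a fixed norm, so one value $\alpha$ occurs infinitely often. Then $\alpha u_\delta/u_{\delta'}$ lies in $\bigcap_j(\ZZ_p+p^j\OO_p)=\ZZ_p$, and $\delta=\delta'$ by lemma \ref{irrational}.
\end{proof}

Let $k_0\subset\mathbf F$ be a finitely generated field of definition of the $E_\delta$. We claim that the image of $G_{k_0\FFbar}$ in $\prod_\delta\SL(T_pE_\delta)$ is open. Its Lie algebra $\mathfrak g$ maps onto each factor $\mathfrak{sl}_2$, by Igusa's theorem \cite{Igu}. If $\mathfrak g$ is not the whole product, Goursat's lemma shows that its projection to some pair of factors is the graph of an isomorphism. Then $\Hom_{\mathfrak g}(V_pE_\delta,V_pE_{\delta'})$ is a line. The group $G_{k_0}$ acts on this line through a character whose square is trivial, since the two determinants agree. Tate's isogeny theorem over finitely generated fields (see \cite{Zar}) makes $E_\delta$ and $E_{\delta'}$ isogenous. This contradiction proves the claim.

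Fix $\delta$. By the claim, there is an open subgroup $\KK'\subset\SL_2(\ZZ_p)$ with the following property. For each $y\in\KK'$, some element of $G_{k_0\FFbar}$ sends $x_\delta$ to $x_\delta y$ and fixes the other $x_{\delta'}$. Applying it to \eqref{generic}, we get
\[ \phi(x_\delta\,y\,n(s))=\phi(x_\delta\,n(s))\qquad(y\in\KK',\ s\in\QQ_p). \]
Now $x_\delta$ is a generic point of a component of the tower of modular curves of $p$-power level over $\FFbar$, and $\SL_2(\QQ_p)$ acts on this component. So the stabilizer of the restriction of $\phi$ contains $n(s)^{-1}\KK'n(s)$ for all $s$. An open unbounded subgroup of $\SL_2(\QQ_p)$ is the whole group. Hence $n(p^{-r})$ fixes $\phi$ on this component, against \eqref{eigen} and lemma \ref{unit}. This completes the proof of theorem \ref{tower}. \qed

\medskip
We collect the consequences, and add a uniqueness statement.

\begin{cor}\label{infinite}
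Let $p\equiv3\pmod4$. For all large odd $k$ there is a newform of level $p^k$ whose optimal quotient has odd modular degree. If $h=1$, there is one for every odd $k\geq3$. If $p\equiv7\pmod8$ and $k\geq3$ is odd, every such newform is one of the $f_\psi$. In that case the quotient is unique for large $k$, and for all odd $k\geq3$ when $p=7$.
\end{cor}
\begin{proof}
Existence follows from theorem \ref{tower}, together with $X_0(27)$. Let $p\equiv7\pmod8$, let $A$ have odd modular degree, and let $\mm$ be a prime of $A$. Its eigenvalues occur in $M_\chi$ for a character $\chi$ of $G=\GG/\Gamma_j$. After inverting $\chi$ if necessary, $T_2$ has the eigenvalue $\chi(\bar\fl)$. A basic character reduces to a class character, so some twist $\psi$ of it by a character of $G$ reduces to $\chi$. Then $f_\psi$ has level dividing $N$ and belongs to $\nn$. As $\mm$ is new and \eqref{odd} holds, $f_\psi$ is conjugate to $f$.
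\end{proof}

For example, for each odd $k\geq3$, exactly one newform quotient of $J_0(7^k)$ has odd modular degree, and its dimension is $3\cdot7^{(k-3)/2}$.

\section{Elliptic Curves of Odd Prime Power Conductor}\label{EC}
Let $E$ be an optimal elliptic curve of prime conductor $p$ without a rational point of order $2$. Let $\Delta$ be its minimal discriminant and $\Omega_E$ the least positive real period of a N\'eron differential. Let $K_E$ be the cubic field generated by a point of order $2$.

\begin{thm}\label{prime}
The following are equivalent.
\begin{enumerate}
\item $E$ has odd modular degree.
\item $E$ is supersingular at $2$, and $L(E,1)/\Omega_E$ is a $2$-adic unit.
\item $E$ is supersingular at $2$, $\Delta<0$, and $\Sel_2(E)=0$.
\item $E$ is supersingular at $2$, $\Delta<0$, the reduction at $p$ is split, and $K_E$ has odd class number.
\end{enumerate}
\end{thm}

The equivalence of (2) and (3) would also follow from the $2$-part of the Birch and Swinnerton-Dyer formula announced in \cite{OAI}. We do not use that work.

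\subsection{First Reductions}
Let $\mm$ be the prime of $E$, and let $\rb$ be the representation on $V=E[2]$. A reducible prime at level $p$ has trivial semisimplification, so $\mm$ is irreducible. By Tate's theorem on mod $2$ representations of conductor one, $\rb$ is ramified at $p$ (see \cite[\S3]{CE}). The Manin constant of $E$ is odd \cite{AU}. So the $L$-value is a unit at $\mm$ exactly when $L(E,1)/\Omega_E$ is a $2$-adic unit.

If (2) holds, then so do (a) and (b) of theorem \ref{criterion}. As $T_2\in\mm$, the table in section \ref{hecke} forces $p\equiv3\pmod8$ and $d(\mm)=1$, so (1) holds. Conversely, (1) gives (a), (b) and $d(\mm)=1$. This excludes $p\equiv1\pmod4$, where $h_2\geq2$. It also excludes $p\equiv7\pmod8$, where $\chi(\fl)\neq1$ cannot lie in $\FF_2$. So $a_2$ is even and (2) holds. Moreover $\QQ(\sqrt\Delta)=F$, so $\Delta<0$.

From now on we assume that $E$ is supersingular at $2$ and that $\Delta<0$. Then $G_{\QQ_2}$ maps onto $\GL(V)\isom S_3$, with inertia of order $3$, and $\QQ(\sqrt\Delta)=\QQ(\sqrt{-p})$. We have $H^1(\RR,V)=0$, and the component group of $E$ at $p$ has odd order. So $\Sel_2(E)$ consists of the classes in $H^1(\QQ,V)$ that are unramified at all odd primes and whose restriction at $2$ lies in the Kummer image $\mathcal L$ of $E(\QQ_2)/2E(\QQ_2)$. The group $\mathcal L$ has order $2$.

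The equivalence of (3) and (4) is a descent of the kind found in \cite{BK}. There is no nonzero unramified class in $H^1(\QQ_2,V)$. So the classes unramified at all primes form a subgroup of index at most $2$ in $\Sel_2(E)$. Since $\Ind_{K_E}^\QQ\FF_2=\FF_2\oplus V$, and $K_E$ has one real place, this subgroup is $\Hom(\Pic\OO_{K_E},\FF_2)$. By the $2$-parity theorem \cite{Mon} and the Cassels pairing, $\dim\Sel_2(E)$ is even exactly when the root number $a_p$ is $+1$. Hence (3) and (4) are equivalent.

It remains to prove that $\TT_\mm=\ZZ_2$ if and only if $\Sel_2(E)=0$.

\subsection{First Order Deformations}
As a Galois module,
\[ \End V=\FF_4\oplus W. \]
Here $\FF_4$ is the subring generated by the elements of order $3$, and $W$ consists of $0$ and the three transpositions. We identify $W$ with $V$. A cocycle $c$ with values in $\End V$ has a component $c_W$ with values in $V$. It also defines a representation $V_c=(1+\varepsilon c)\rb$ over $\FF_2[\varepsilon]/(\varepsilon^2)$. We call $c$ \emph{flat} if $V_c$ extends to a finite flat group scheme over $\ZZ_2$.

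The module $V$ is simple and ramified over $\QQ_2^{\mathrm{ur}}$, so it has only one finite flat model \cite[Proposition 3.3.2]{Ray}. By d\'evissage the same holds for $V_c$. This remains true over the Witt vectors of $\FFbar$.

\begin{lemma}\label{local}
Let $c$ be a flat cocycle of $G_\QQ$.
\begin{enumerate}
\item The restriction of $c_W$ at $2$ lies in $\mathcal L$.
\item If $c$ takes values in the scalars $\FF_2$, then the character $c$ is unramified at $2$.
\item If inertia at $p$ acts on $V_c$ through a group generated by an element $\sigma$ with $(\sigma-1)^2=0$, then the class of $c$ is unramified at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Fontaine's bound \cite{Fon}, the ramification groups $G_{\QQ_2}^u$ with $u>1$ act trivially on the points of a finite flat group scheme over $\ZZ_2$ killed by $2$. So $c_W$ and the classes in $\mathcal L$ vanish on these groups. It is enough to show that the classes in $H^1(\QQ_2,V)$ with this property form a line.

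The field $K_2=K_E\otimes\QQ_2$ is a totally ramified cubic extension, so $G_{\QQ_2}^u=G_{K_2}^{3u}$ for $u>0$. By Shapiro's lemma, the classes in $H^1(\QQ_2,\FF_2\oplus V)$ with this property are the quadratic characters of $K_2^\times$ of conductor exponent at most $4$. They form a space of dimension $3$. Those in $H^1(\QQ_2,\FF_2)$ are the quadratic characters of $\QQ_2^\times$ of conductor exponent at most $2$, a space of dimension $2$.

(2) Work over the Witt vectors of $\FFbar$. The field $\FF_4$ commutes with inertia on $V_c$, so it acts on the finite flat model. This model is an extension of $E[2]$ by itself, hence unipotent. By Fontaine's theorem \cite[\S1]{Con}, unipotent finite flat group schemes are classified by their Honda systems $(L,\mathbf D)$. For a group killed by $2$, $\mathbf D$ is the Dieudonn\'e module, with operators $\mathsf F$ and $\mathsf V$ satisfying $\mathsf{FV}=\mathsf{VF}=0$. We have $\mathbf D=L\oplus\mathsf F\mathbf D$, and $\mathsf V$ is injective on $L$.

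The action of $\FF_4$ splits $\mathbf D$ as $\mathbf D_0\oplus\mathbf D_1$, and $\mathsf F$ and $\mathsf V$ interchange the summands. Number them so that $L=\mathbf D_0$ for $E[2]$. Then the cokernels of $\mathsf F$ and $\mathsf V$ have no component of index $1$ for $E[2]$, and therefore none for the extension. So for the extension, $\mathsf F$ and $\mathsf V$ map $\mathbf D_0$ bijectively onto $\mathbf D_1$ and kill $\mathbf D_1$, and $L=\mathbf D_0$. By Lang's theorem, $\mathbf D_0$ has a basis fixed by $\mathsf V^{-1}\mathsf F$. This basis splits the Honda system into two summands of dimension two. Hence $V_c\isom V\oplus V$ on inertia. So $V_c$ is tame, and $c$ is unramified.

(3) Choose $x\in V$ not fixed by $\sigma$. In both $V_c$ and $V_0$, the vectors $(\sigma-1)x$ and $x$ form a basis in which $\sigma$ acts by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The two bases agree modulo $\varepsilon$, so $c$ is a coboundary on inertia.
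\end{proof}

The cocycles below come from subquotients of $J_0(p)[2]$ or $J_0(p\ell)[2]$, with $\ell\neq p$ an odd prime. These Jacobians have good reduction at $2$ and semistable reduction at $p$. So the cocycles are flat, and part (3) applies to them.

\begin{prop}\label{suff}
If $\Sel_2(E)=0$, then $\TT_\mm=\ZZ_2$.
\end{prop}
\begin{proof}
Otherwise there is a surjection $\theta:\TT_\mm\to\FF_2[\varepsilon]/(\varepsilon^2)$. By theorem \ref{multone}, the base change of $H_\mm$ along $\theta$ is some $V_c$. By lemma \ref{local}, the class of $c_W$ lies in $\Sel_2(E)=0$. So after a change of basis $c$ takes values in $\FF_4$. The determinant of $V_c$ is trivial, so $c$ has trace zero and takes values in $\FF_2$. It is then a quadratic character unramified outside $p$, by lemma \ref{local}(2). The character of $\QQ(\sqrt{-p})$ is the coboundary of a generator of $\FF_4$. Hence $V_c\isom V_0$.

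It follows that $\theta(T_\ell)\in\FF_2$ for $\ell\nmid2p$, since $T_\ell$ is a trace. The coinvariants of inertia at $p$ in $H_\mm$ are free of rank one, and Frobenius acts on them as $U_p$. So $\theta(U_p)=1$. Finally, the model of $V_c$ is a quotient of $J[2]$, and by uniqueness it is $E[2]\otimes\FF_2[\varepsilon]/(\varepsilon^2)$. On its special fibre, $T_2$ is the sum of Frobenius and Verschiebung. This sum is zero because $a_2$ is even, whereas $\varepsilon$ acts nontrivially. So $\theta(T_2)=0$, and $\theta$ is not surjective.
\end{proof}

\subsection{Level Raising}
\begin{prop}\label{nec}
If $\TT_\mm=\ZZ_2$, then $\Sel_2(E)=0$.
\end{prop}
\begin{proof}
Suppose that $0\neq\xi\in\Sel_2(E)$. Since $H^1(S_3,V)=0$, the class $\xi$ restricts to a surjection $G_{\QQ(V)}\to V$. By Chebotarev's theorem there is a prime $\ell\nmid2p$ whose Frobenius $\varphi$ acts on $V$ as a transposition, and such that $\xi$ is nonzero in $H^1(\QQ_\ell,V)$.

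We will construct a class in $H^1(\QQ,V)$ that is ramified at $\ell$ and satisfies the Selmer conditions elsewhere. The group $H^1(\QQ_\ell,V)$ has dimension two, and its unramified line is its own annihilator. So the local pairing of such a class with $\xi$ is nonzero at $\ell$ and zero at every other place. This contradicts the reciprocity law.

Let $R$ be the completion of the Hecke algebra of level $p\ell$ at the maximal ideal generated by $2$, $U_p-1$, $U_\ell-1$ and the $T_q-a_q$ for $q\nmid p\ell$. Let $H'$ be the corresponding part of the Tate module of $J_0(p\ell)$. By theorem \ref{multone}, $H'\isom R^2$. Let $I\subset R$ be the annihilator of the $\ell$-old part. Since $a_\ell\equiv\ell+1\pmod2$, Ribet's level raising theorem \cite{Rib1} gives a newform of level $p\ell$ with residual representation $\rb$. Its eigenvalues at $p$ and $\ell$ are $\pm1$. It is not ordinary at $2$, because $\rb|G_{\QQ_2}$ is absolutely irreducible. So it belongs to $R$, and $I\neq0$.

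Choose an ideal $I'\subset I$ of index two, and put $\fa=I'+2R$. As $R/I$ is torsion free, $I\cap\fa=I'+2I=I'$. So the image of $I$ in $R/\fa$ is $\{0,\varepsilon\}$ with $\varepsilon\neq0$. Because $\TT_\mm=\ZZ_2$, all the oldforms belonging to $R$ come from $E$. Thus $H'/IH'$ has the same traces as the Tate module of $E$. By Carayol's theorem \cite{Car94}, it is the base change of that Tate module to $R/I$. In a suitable basis, the action on $H'/\fa H'$ is therefore $(1+\varepsilon c)\rb$ for a cocycle $c$ with values in $\End V$, and $V_c$ is a Galois submodule of $H'/\fa H'$. By lemma \ref{local}, $c_W$ satisfies the Selmer conditions away from $\ell$.

That $c_W$ is ramified at $\ell$ is a form of Mazur's principle. Let $\sigma$ generate tame inertia at $\ell$. It acts trivially on the old part of $H'\otimes\QQ$. On the new part, $\varphi-U_\ell$ has image in that of $\sigma-1$, and $(\sigma-1)^2=0$. The torsion of $H'/(\sigma-1)H'$ is the part of the component group of $J_0(p\ell)$ at $\ell$ that belongs to $R$. It vanishes because this group is Eisenstein \cite[Theorem 3.12]{Rib2}. Hence
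\[ (\sigma-1)(\varphi-U_\ell)=0,\qquad I(\varphi-U_\ell)H'\subset(\sigma-1)H'. \]
The matrix of $\varphi-U_\ell$ has a unit entry, since $\rb(\varphi)\neq1$. If $c(\sigma)$ were zero, the inclusion would give $I\subset\fa$, which is false. The equation gives $c(\sigma)(\rb(\varphi)-1)=0$. So $c(\sigma)$ is nonzero and not invertible. It therefore does not lie in $\FF_4$, and $c_W(\sigma)\neq0$.
\end{proof}

Propositions \ref{suff} and \ref{nec} complete the proof of theorem \ref{prime}. We can now state the classification in odd prime power conductor.

\begin{thm}\label{list}
An optimal elliptic curve $E$ whose conductor is a power of an odd prime $p$ has odd modular degree if and only if one of the following holds.
\begin{enumerate}
\item $E$ has conductor $p$, is supersingular at $2$, and has $\Delta<0$ and $\Sel_2(E)=0$.
\item $E$ has conductor $p$ and a rational point of order $2$, and the class number of $\QQ(\sqrt{-p})$ is $4$ modulo $8$.
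\item $E$ is $27A$, $49A$ or $243B$.
\end{enumerate}
\end{thm}
\begin{proof}
If $E$ has a rational point of order $2$, case (1) of theorem \ref{criterion} gives (2) or $49A$. If it has none and the conductor is $p$, apply theorem \ref{prime}. The remaining curves of odd modular degree are $27A$ and $243B$, by \cite[Theorem 1.1 and Example 1.2]{CE}.
\end{proof}

Cases (2) and (3) were already understood \cite{SW, CE}. Case (1) turns the first case of \cite[Theorem 3.8]{Yaz} into an equivalence. Yazdani suggested, from tables, that rank zero should suffice for a curve that is supersingular at $2$ with $\Delta<0$. Theorem \ref{prime} shows that it suffices exactly when the Shafarevich--Tate group has no element of order $2$.

Three questions are not answered here. Theorem \ref{criterion} applies to newforms without complex multiplication, but we do not know whether infinitely many of them satisfy it. Our $j_0$ is not effective when $h>1$. Finally, the dimensions in corollary \ref{infinite} tend to infinity, so we have not shown that infinitely many elliptic curves have odd modular degree.

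\end{document}
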